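\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\MB}{\boldsymbol{M}}
\newcommand{\AB}{\boldsymbol{A}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\CB}{\boldsymbol{C}}
\newcommand{\DB}{\boldsymbol{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\newcommand{\e}{\varepsilon}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Fraisse}{Fra\"iss\'e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem*{introU}{Theorem \ref{thm:urysohn}}
\newtheorem*{introF}{Theorem \ref{thm:countable}}
\theoremstyle{definition}
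\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\begin{document}
\title[Automorphisms of generic substructures]{Short proofs of the
extendability theorems for generic substructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panagiotopoulos proved that a generic isometry of a generic closed subspace of
the Urysohn space $\U$ has no extension to an isometry of $\U$. He also proved
that in a relational \Fraisse{} structure without algebraicity, the extendable
automorphisms of a generic substructure form a meager set if the age splits,
and form the whole group otherwise. We give short proofs of both theorems,
including their versions for generic pairs. The Urysohn space and the Urysohn
sphere are covered by a single argument.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{Urysohn space} $(\U,\rho)$, constructed in \cite{Ury}, is a Polish
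metric space that contains a copy of every Polish metric space, and in which
isometries between finite subsets extend to isometries of the whole space. The
\emph{Urysohn sphere} $\Sph$ plays the same role among spaces of diameter at
most $1$. Isometries between compact subsets of $\U$ also extend, by a theorem
of Huhunai\v{s}vili \cite{Huh}, and Melleray \cite{Mel} showed that compactness
cannot be relaxed. For a non-compact subspace, the position inside $\U$
matters: by work of Kat\v{e}tov \cite{Kat} and Uspenskij \cite{Usp}, each
Polish metric space has some copy in $\U$ all of whose isometries extend.

Panagiotopoulos \cite{Pan} determined what happens in generic position. Let
$\FC(X)$ be the space of non-empty closed subsets of a Polish metric space $X$,
with the Wijsman topology. A property holds for a \emph{generic subspace}, or
for a \emph{generic pair}, if it holds on a comeager subset of $\FC(X)$, or of
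$\FC(X)^2$. For $A,B\in\FC(X)$, give the set $\Iso(A,B)$ of isometries of $A$
onto $B$ the topology of pointwise convergence, and let $\EC(A,B)$ consist of
those members that extend to an isometry of $X$ onto itself.

\begin{definition*}[\cite{Pan}]
A pair $A,B$ of isometric subspaces is \emph{global} if
$\EC(A,B)=\Iso(A,B)$, and \emph{strongly non-global} if $\EC(A,B)$ is meager in
$\Iso(A,B)$. The same words are applied to a single subspace $A$ when they
apply to the pair $A,A$.
\end{definition*}

\begin{introU}[{\cite[Theorem 5.9]{Pan}}]
Let $\X$ be $\U$ or $\Sph$. A generic subspace of $\X$ is isometric to $\X$ and
strongly non-global. A generic pair of subspaces is strongly non-global as
well.
\end{introU}

The question has a discrete counterpart. A \emph{\Fraisse{} structure} is, for
us, a countably infinite structure $\MB$ in a countable relational language
which is \emph{ultrahomogeneous}: isomorphisms between its finite substructures
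extend to automorphisms. Its \emph{age} is the class of finite structures that
embed in it. The terminology above carries over, with isomorphisms in place of
isometries and with $2^M$ as the space of substructures. Here too one can often
construct special embeddings along which all automorphisms extend; see
\cite{KSW} for recent results. For generic substructures the answer depends on
whether the age \emph{splits}. Roughly, this means that the relations of some
finite set to the rest of $\MB$ cannot be read off from finitely many other
points (Definition \ref{def:splits}).

\begin{introF}[{\cite[Theorem 2.19]{Pan}}]
Suppose that $\MB$ is a \Fraisse{} structure without algebraicity, with age
$\KC$.
\begin{enumerate}
\item When $\KC$ splits, generic substructures and generic pairs of
substructures of $\MB$ are strongly non-global.
\item When $\KC$ does not split, they are global.
\end{enumerate}
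\end{introF}

Our purpose is to simplify the proofs in \cite{Pan}, which are the only ones
known to us. We keep their outline, first showing that generic subsets
``absorb points'' and then working with such subsets. Each of the three main
constructions is replaced by a shorter argument.
\begin{itemize}
\item[$\cdot$] For an age that does not split, \cite[2.13--2.18]{Pan} develops
an equivalence relation on $M$ and extends an isomorphism class by class. We
need no structure theory. The hypotheses of the extension lemma are unaffected
by finite changes of the domain and range, so it suffices to add one point
(Lemma \ref{lm:extend}).
\item[$\cdot$] For absorption in $\U$, \cite[Lemma 5.5]{Pan} writes down a
$G_\delta$ set, proves it dense using complements of unions of balls, and runs
an iteration with new rational approximations at each stage. We use instead
that a generic point avoids the boundaries of countably many given open sets.
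It is then enough to adjoin to a closed set one point that barely moves it in
the Wijsman topology (Lemmas \ref{lm:boundary} and \ref{lm:absorb}).
\item[$\cdot$] Meagerness is proved in \cite[Lemmas 2.11 and 5.8]{Pan} by
building strategies in Banach--Mazur games. We cover $\EC(A,B)$ by countably
many explicit closed sets, each of which can be left in one step (Lemmas
\ref{lm:meager} and \ref{lm:meagerU}).
\end{itemize}

Several ingredients are retained from \cite{Pan}: the notions of absorption and
control, the idea of running through countably many candidates for the image of
a point outside $A$, the composition $g^{-1}f$ in Lemma \ref{lm:extend}, the
use of the Kat\v{e}tov extension in Lemma \ref{lm:absorb}, and the nearly
constant Kat\v{e}tov maps in Lemma \ref{lm:meagerU}. The boundary argument is
the usual proof that a semicontinuous function is continuous at a generic
point. The Cauchy sequence in Lemma \ref{lm:absorb} is the classical passage
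from the approximate to the exact extension property. No result of \cite{Pan}
is assumed. Beyond elementary Baire category, we use only the standard
characterization of $\U$ and $\Sph$ by one-point extensions.

Section \ref{sec:countable} proves Theorem \ref{thm:countable}. Section
\ref{sec:wijsman} contains the lemma on the Wijsman topology, and Section
\ref{sec:urysohn} proves Theorem \ref{thm:urysohn}.

\section{\Fraisse{} structures with no algebraicity}\label{sec:countable}

Fix a \Fraisse{} structure $\MB$ with domain $M$ and age $\KC$. For
$A\subset M$, let $\AB$ be the induced substructure and let
$A^c=M\setminus A$. Put $G=\Aut(\MB)$, and let $G_X$ be the pointwise
stabilizer of $X\subset M$. Throughout this section $\MB$ has \emph{no
algebraicity}: for finite $X$, all $G_X$-orbits in $X^c$ are infinite. A
\emph{partial isomorphism} is an isomorphism between two substructures of
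$\MB$, of any size. A map is a partial isomorphism as soon as all its finite
restrictions are.

\begin{definition}
A set $A\subset M$ \emph{absorbs points} if, for every finite $X\subset M$, it
has infinite intersection with every $G_X$-orbit in $X^c$.
\end{definition}

This property survives adding or removing finitely many points.

\begin{lm}\label{lm:generic}
For generic $A\in 2^M$, both $A$ and $A^c$ absorb points.
\end{lm}
\begin{proof}
Let $O$ be one of the orbits above and let $Z\subset M$ be finite. Since
$O\setminus Z$ is infinite, the condition that $A$ and $A^c$ both meet it is
open and dense. There are only countably many pairs $(O,Z)$.
\end{proof}

\begin{lm}\label{lm:move}
Suppose that $A$ absorbs points.
\begin{enumerate}
\item[(a)] If $p$ is a finite partial isomorphism and $Y\subset(\dom p)^c$ is
finite, then $p$ extends to some $g\in G$ with $g(Y)\subset A$.
\item[(b)] $\AB$ is isomorphic to $\MB$, and in particular ultrahomogeneous.
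\end{enumerate}
\end{lm}
\begin{proof}
(a) For $Y=\emptyset$ this is ultrahomogeneity. Suppose that $g$ works for $Y$
and that $y\notin Y\cup\dom p$. Some $g'\in G$ fixes $g(Y\cup\dom p)$ pointwise
and moves $g(y)$ into $A$. Then $g'g$ works for $Y\cup\{y\}$.

(b) The finite partial isomorphisms with range in $A$ form a back-and-forth
system between $\MB$ and $\AB$: use (a) to go forth, and ultrahomogeneity of
$\MB$ to go back.
\end{proof}

\begin{definition}[{\cite[Definition 2.4]{Pan}}]\label{def:splits}
A structure $\CB\in\KC$ \emph{splits} $\KC$ if each embedding
$i\colon\CB\to\DB\in\KC$ admits embeddings $j_k\colon\DB\to\DB_k\in\KC$
$(k=1,2)$ and a bijection $f\colon D_1\to D_2$ with $fj_1=j_2$, such that $f$
is not an isomorphism but restricts to an isomorphism between the substructures
on $D_1\setminus j_1i(C)$ and $D_2\setminus j_2i(C)$. The class $\KC$
\emph{splits} if one of its members splits it.
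\end{definition}

We restate this inside $\MB$. For disjoint finite sets $K,C\subset M$, say that
$K$ \emph{controls} $C$ if $p\cup\id_C$ is a partial isomorphism whenever
$p\supset\id_K$ is a partial isomorphism whose domain and range avoid $C$. It
is enough to test finite $p$. If $K$ controls $C$, then so does $g(K)$ for
every $g\in G_C$.

\begin{lm}\label{lm:control}
A finite substructure $\CB$ of $\MB$ splits $\KC$ if and only if no finite set
controls $C$.
\end{lm}
\begin{proof}
By ultrahomogeneity, the embeddings in Definition \ref{def:splits} may be taken
to be inclusions $C\subset D\subset D_k$ of finite subsets of $M$. The
conditions on $f$ then say exactly that $f=p\cup\id_C$, where $p$ witnesses
that $D\setminus C$ does not control $C$.
\end{proof}

\begin{lm}\label{lm:meager}
If $\KC$ splits and $A,A^c,B$ absorb points, then $\EC(\AB,\BB)$ is meager in
$\Iso(\AB,\BB)$.
\end{lm}
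\begin{proof}
By Lemma \ref{lm:move}(a), there is a finite $C\subset A^c$ such that $\CB$
splits $\KC$. For each of the countably many maps $u\colon C\to M$, let
\[N_u=\{f\in\Iso(\AB,\BB): f\cup u\text{ is a partial isomorphism}\}.\]
These sets are closed and they cover $\EC(\AB,\BB)$. To show that $N_u$ has
empty interior, we take $f\in N_u$ and a finite $K\subset A$, and find an
isomorphism outside $N_u$ that agrees with $f$ on $K$.

By Lemma \ref{lm:control}, some finite $p$ witnesses that $K$ does not control
$C$. Conjugating by an element of $G_{K\cup C}$ given by Lemma
\ref{lm:move}(a), we may assume that the domain and range of $p$ lie in $A$. By
Lemma \ref{lm:move}(b), $p$ extends to some $h\in\Aut(\AB)$. Now $fh$ agrees
with $f$ on $K$. If $fh$ were in $N_u$, then
\[(f\cup u)^{-1}(fh\cup u)=h\cup\id_C\]
would be a partial isomorphism, contrary to the choice of $p$.
\end{proof}

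\begin{lm}\label{lm:extend}
If $\KC$ does not split and $A,A^c,B,B^c$ absorb points, then
$\EC(\AB,\BB)=\Iso(\AB,\BB)$.
\end{lm}
\begin{proof}
Let $f\in\Iso(\AB,\BB)$ and $c\in A^c$. By Lemma \ref{lm:control} some finite
$K$ controls $\{c\}$, and by Lemma \ref{lm:move}(a) we may move $K$ into $A$
while fixing $c$. The same lemma, applied to $B^c$, extends $f\res K$ to some
$g\in G$ with $g(c)\notin B$. The partial isomorphism $g^{-1}f$ extends
$\id_K$, and its domain and range avoid $c$. Since $K$ controls $\{c\}$,
\[g\circ\bigl(g^{-1}f\cup\id_{\{c\}}\bigr)=f\cup\{(c,g(c))\}\]
is a partial isomorphism.

Its domain and range differ from $A$ and $B$ by one point, so they again
satisfy the hypotheses of the lemma. We can therefore repeat the step,
alternating between the map and its inverse, so that each point of $M$
eventually enters both the domain and the range. The union of these maps is an
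automorphism extending $f$.
\end{proof}

\begin{theorem}\label{thm:countable}
Suppose that $\MB$ is a \Fraisse{} structure without algebraicity, with age
$\KC$.
\begin{enumerate}
\item When $\KC$ splits, generic substructures and generic pairs of
substructures of $\MB$ are strongly non-global.
\item When $\KC$ does not split, they are global.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal{A}\subset 2^M$ be the comeager set from Lemma \ref{lm:generic};
its square is comeager in $2^M\times 2^M$. Any $A,B\in\mathcal{A}$, equal or
not, induce isomorphic substructures by Lemma \ref{lm:move}(b). Apply Lemma
\ref{lm:meager} for (1) and Lemma \ref{lm:extend} for (2).
\end{proof}

\section{The Wijsman topology}\label{sec:wijsman}

Let $(X,\rho)$ be a Polish metric space with a dense subset
$P=\{p_1,p_2,\ldots\}$. The \emph{Wijsman topology} on $\FC(X)$ is generated by
the functions $F\mapsto\rho(x,F)$ for $x\in X$; it is Polish \cite{Bee}. Since
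distance functions are $1$-Lipschitz, $F_n\to F$ holds as soon as
$\rho(p,F_n)\to\rho(p,F)$ for all $p\in P$.

For a non-empty finite $Y\subset X$ and a function $g\colon Y\to\R$, put
\[e_g(z)=\max_{y\in Y}|\rho(z,y)-g(y)|\qquad(z\in X).\]
A point $z$ \emph{realizes} $g$ if $e_g(z)=0$.

\begin{lm}\label{lm:boundary}
A generic $F\in\FC(X)$ has the following property for all $Y$ and $g$
simultaneously: if $F$ is a limit of closed sets each containing a realization
of $g$, then $\inf_{a\in F}e_g(a)=0$.
\end{lm}
\begin{proof}
For open $V\subset X$ the set $V^-=\{F:F\cap V\neq\emptyset\}$ is open, because
$F$ meets the open ball with center $x$ and radius $\delta$ exactly when
$\rho(x,F)<\delta$. Hence the boundary of $V^-$ is nowhere dense. Let
$\mathcal{V}$ be the countable family of finite intersections of sets
\[\{z:|\rho(z,p)-q|<\delta\}\qquad(p\in P,\ q,\delta\in\Q).\]
A generic $F$ avoids the boundary of $V^-$ for every $V\in\mathcal{V}$.

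Given $g$ and a rational $\e>0$, approximate each $y\in Y$ by some $p\in P$ and
each $g(y)$ by some $q\in\Q$, with errors less than $\e$, and take
$\delta=2\e$. The resulting $V\in\mathcal{V}$ contains all realizations of $g$,
and $e_g<4\e$ on $V$. If $F$ is a limit as in the statement, then it lies in
the closure of $V^-$, and so in $V^-$. Thus $\inf_{a\in F}e_g(a)<4\e$.
\end{proof}

\section{The Urysohn space and sphere}\label{sec:urysohn}

Let $(\X,\rho)$ be $\U$ or $\Sph$, let $\Delta\in\{\infty,1\}$ be its diameter,
and let $P=\{p_1,p_2,\ldots\}$ be dense in $\X$. By a \emph{Kat\v{e}tov map} on
a metric space $(Y,\rho)$ we mean a real function $g$ with $0\leq g\leq\Delta$
and
\[|g(x)-g(y)|\leq\rho(x,y)\leq g(x)+g(y)\qquad(x,y\in Y).\]
A space has the \emph{extension property} if every Kat\v{e}tov map on a
non-empty finite subset is realized in it. We use the classical facts that $\X$
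is, up to isometry, the only non-empty Polish metric space of diameter at most
$\Delta$ with the extension property, and that isometries between finite
subsets of $\X$ extend to isometries of $\X$ onto itself; see \cite{Ury} or
\cite[Lecture 2]{Pet}.

\begin{definition}
Let $F\in\FC(\X)$. A Kat\v{e}tov map $g$ on a non-empty finite set
$Y\subset\X$ is \emph{$F$-admissible} if $g(y)\geq\rho(y,F)$ for all $y\in Y$.
The set $F$ \emph{absorbs points} if every $F$-admissible map is realized by a
point of $F$.
\end{definition}

This is slightly stronger than the notion in \cite{Pan}, where the inequality
is strict. When $Y\subset F$, admissibility is automatic. So a closed set that
absorbs points has the extension property and is isometric to $\X$.

\begin{lm}\label{lm:absorb}
A generic $F\in\FC(\X)$ absorbs points.
\end{lm}
\begin{proof}
Let $F$ be as in Lemma \ref{lm:boundary}, and let $g$ be an $F$-admissible map
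on $Y$. By the triangle inequality, the Kat\v{e}tov extension
\[\hat g(x)=\min\Bigl\{\Delta,\ \min_{y\in Y}\bigl(g(y)+\rho(y,x)\bigr)\Bigr\}\]
is a Kat\v{e}tov map on $\X$ that extends $g$ and satisfies
$\hat g(x)\geq\rho(x,F)$ for all $x$. Let $z_n\in\X$ realize its restriction to
$Y\cup\{p_1,\ldots,p_n\}$. Adjoining $z_n$ to $F$ changes none of the distances
$\rho(p_i,F)$ with $i\leq n$, so $F\cup\{z_n\}\to F$. By the choice of $F$,
\begin{equation}\label{eq:approx}
\inf_{a\in F}e_g(a)=0\quad\text{for every $F$-admissible $g$.}
\end{equation}

It remains to see that the infimum is attained. The function $e_g$ is
$1$-Lipschitz, is bounded by $\Delta$, equals $g$ on $Y$ because $g$ is
Kat\v{e}tov, and satisfies $\rho(a,y)\leq e_g(a)+g(y)$ for $a\in\X$ and
$y\in Y$. So for $a\in F$, its restriction to $Y\cup\{a\}$ is $F$-admissible.
Applying \eqref{eq:approx} to this restriction gives, for any $\e>0$, a point
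$a'\in F$ with $e_g(a')<\e$ and $\rho(a,a')<e_g(a)+\e$. We can thus choose
$a_n\in F$ with $e_g(a_n)<2^{-n}$ and $\rho(a_n,a_{n+1})<2^{1-n}$. Their limit
lies in $F$ and realizes $g$.
\end{proof}

\begin{lm}\label{lm:meagerU}
If $A,B\in\FC(\X)$ absorb points and $A\neq\X$, then $\EC(A,B)$ is meager in
$\Iso(A,B)$.
\end{lm}
\begin{proof}
Choose $c\notin A$ such that $r=\rho(c,A)$ satisfies $2r\leq\Delta$. (In
$\Sph$, if a first choice has $r>1/2$, replace it by a midpoint between it and
a point of $A$.) For $p\in P$ let
\[N_p=\{f\in\Iso(A,B):\rho(p,f(a))\leq\rho(c,a)+r/2\text{ for all }a\in A\}.\]
These sets are closed. They cover $\EC(A,B)$, since if $f$ extends to an
isometry $\tilde f$ of $\X$, then $f\in N_p$ for any $p$ within $r/2$ of
$\tilde f(c)$.

To show that $N_p$ has empty interior, take $f\in N_p$ and a non-empty finite
$K\subset A$, and put
\[R=\max\bigl\{2r,\ \diam\bigl(K\cup f(K)\cup\{c,p\}\bigr)\bigr\}\leq\Delta.\]
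The map equal to $R$ on $K$ and to $R-r$ at $c$ is $A$-admissible, because
$R-r\geq r$ and $r\leq\rho(c,x)\leq R$ for $x\in K$. The constant map $R$ on
$f(K)\cup\{p\}$ is $B$-admissible, because
$\rho(p,B)\leq\rho(p,f(K))\leq R$. Let $a\in A$ and $b\in B$ realize these two
maps. Then $(f\res K)\cup\{(a,b)\}$ preserves distances. As $A$ and $B$ are
copies of $\X$, it extends to some $f'\in\Iso(A,B)$. This $f'$ agrees with $f$
on $K$, and $f'\notin N_p$ since
\[\rho(p,f'(a))=R=\rho(c,a)+r.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:urysohn}
Let $\X$ be $\U$ or $\Sph$. A generic subspace of $\X$ is isometric to $\X$ and
strongly non-global. A generic pair of subspaces is strongly non-global as
well.
\end{theorem}
\begin{proof}
The point $\X$ is not isolated in $\FC(\X)$, being the limit of the sets
$\{p_1,\ldots,p_n\}$. So by Lemma \ref{lm:absorb}, the proper closed subsets
that absorb points form a comeager set $\mathcal{A}$, and $\mathcal{A}^2$ is
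comeager in $\FC(\X)^2$. All members of $\mathcal{A}$ are isometric to $\X$,
and Lemma \ref{lm:meagerU} applies to any two of them, equal or not.
\end{proof}

\begin{thebibliography}{KSW25}

\bibitem[Bee91]{Bee} G.~Beer, \emph{A Polish topology for the closed subsets of
a Polish space}, Proc. Amer. Math. Soc. \textbf{113} (1991), 1123--1133.

\bibitem[Huh55]{Huh} G.~E.~Huhunai\v{s}vili, \emph{On a property of Uryson's
universal metric space}, Dokl. Akad. Nauk SSSR \textbf{101} (1955), 607--610.

\bibitem[Kat88]{Kat} M.~Kat\v{e}tov, \emph{On universal metric spaces}, General
topology and its relations to modern analysis and algebra VI (Prague, 1986),
Heldermann, Berlin, 1988, 323--330.

\bibitem[KSW25]{KSW} A.~Kwiatkowska, R.~Sullivan and J.~Winkel,
\emph{Group-extensive embeddings into \Fraisse{} structures and stationary weak
independence relations}, arXiv:2508.06370.

\bibitem[Mel07]{Mel} J.~Melleray, \emph{On the geometry of Urysohn's universal
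metric space}, Topology Appl. \textbf{154} (2007), 384--403.

\bibitem[Pan15]{Pan} A.~Panagiotopoulos, \emph{Extendability of automorphisms
of generic substructures}, Israel J. Math. \textbf{208} (2015), 483--508.
Statement numbers refer to arXiv:1404.1427.

\bibitem[Pet20]{Pet} A.~Petrunin, \emph{Pure metric geometry: introductory
lectures}, arXiv:2007.09846.

\bibitem[Ury27]{Ury} P.~Urysohn, \emph{Sur un espace m\'etrique universel},
Bull. Sci. Math. \textbf{51} (1927), 43--64, 74--90.

\bibitem[Usp90]{Usp} V.~V.~Uspenskij, \emph{On the group of isometries of the
Urysohn universal metric space}, Comment. Math. Univ. Carolin. \textbf{31}
(1990), 181--182.

\end{thebibliography}
\end{document}
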